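# Partial null controllability of parabolic systems with measurable coefficients and measurable control sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For heat equations coupled by time-dependent matrices, we prove that partial null controllability is equivalent to invertibility of the output Gramian of the underlying ordinary differential equation. The matrices need no regularity beyond integrability, and each control may act on an arbitrary measurable subset of space-time. The proof rests on a new pointwise lower bound that holds, at most times, for all elements of a finite-dimensional space of heat solutions simultaneously. We also characterize partial null controllability for general diffusion matrices with analytic coefficients, and answer a question of Agbo Bidi, Liard and Lissy on smooth coefficients.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain and let $H=L^2(\Omega;\mathbb R)$, with norm $\|\cdot\|$. Let $L=-\Delta$ with Dirichlet conditions, and let $(\lambda_k,e_k)_{k\ge1}$ be its orthonormal eigenpairs. Consider

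$$
\partial_t y=D(t)\Delta y+A(t)y+\sum_{j=1}^m b_j(t)\mathbf 1_{\mathcal O_j}u_j,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y_0\in H^n. \tag{1}
$$

The sets $\mathcal O_j\subset(0,T)\times\Omega$ are measurable, and $B=(b_1|\dots|b_m)$. We assume $D(t)\xi\cdot\xi\ge d|\xi|^2$ for some $d>0$.

Fix a surjective linear map $\Pi:\mathbb R^n\to\mathbb R^p$. The system is **$\Pi$-null controllable** if for every $y_0$ some $u\in L^2$ gives $\Pi y(T)=0$. It is **$\Pi$-approximately controllable** if for every $y_0$ the attainable values of $\Pi y(T)$ are dense in $H^p$.

Let $\Phi_\lambda(t,s)$ be the evolution matrix of $z'=(A-\lambda D)z$. For sufficiently differentiable coefficients, put

$$
B_0^\lambda=B,\qquad B_{i+1}^\lambda=(A-\lambda D)B_i^\lambda-\partial_tB_i^\lambda,\qquad \mathcal K_q(\lambda,t)=(B_0^\lambda(t)|\dots|B_q^\lambda(t)).
$$

Then

$$
\partial_s^i\big(\Phi_\lambda(t,s)B(s)\big)=(-1)^i\,\Phi_\lambda(t,s)B_i^\lambda(s). \tag{2}
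$$

For smooth coefficients, let $V(\lambda,t)$ be the span of the columns of all the $B_i^\lambda(t)$.

### Previously known results

Unless stated otherwise, the control sets below are cylinders $(0,T)\times\omega$ with $\omega$ open.

For partial controllability, Ammar Khodja, Chouly and Duprez [1, Theorems 1.1 and 1.2] proved the following when $D=I$.

- For constant $A,B$, the condition $\operatorname{rank}\Pi(B|AB|\dots|A^{n-1}B)=p$ is necessary and sufficient.
- For $A\in C^{n-1}$ and $B\in C^n$, the condition $\operatorname{rank}\Pi\mathcal K_{n-1}(0,T)=p$ is sufficient. It is not necessary.

More is known about full controllability, that is, $\Pi=I$.

- For $D=I$, $A\in C^{n-1}$ and $B\in C^n$, full rank of $\mathcal K_{n-1}(0,t)$ at one time is sufficient. It is necessary when the coefficients are analytic [2].
- Bounded coefficients are allowed for cascade systems whose subdiagonal entries have a fixed sign and stay away from zero on an open cylinder [8].
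- For constant $D,A,B$, the Kalman condition at every $\lambda_k$ is necessary and sufficient [3, 11]. See also [14] for distinct control regions. Chen and Le Balc'h [6], after [7], extended this criterion to measurable space-time sets.
- For smooth $D,A,B$, Agbo Bidi, Liard and Lissy [4] proved null controllability if $\operatorname{rank}\mathcal K_q(\lambda_k,t)=n$ for all $k$ and all $t$ in a fixed interval. They leave open whether this condition at a single time suffices.

### New results

Let $\mathcal O_j(t)\subset\Omega$ be the slice of $\mathcal O_j$ at time $t$, and set

$$
\mathcal T_j=\{t:|\mathcal O_j(t)|>0\},\qquad g_j(t)=\Pi\Phi_0(T,t)b_j(t),\qquad \mathcal G=\sum_{j=1}^m\int_{\mathcal T_j}g_jg_j^{\top}\,dt .
$$

**Theorem 1.** *Let $D=I$, $A\in L^1(0,T)$ and $B\in L^2(0,T)$, and let the $\mathcal O_j$ be arbitrary measurable sets.*

*(a) Given $y_0$, there is $u\in L^2$ with $\Pi y(T)=0$ if and only if $\Pi\Phi_0(T,0)y_0(x)\in\operatorname{Ran}\mathcal G$ for a.e. $x$. In that case one can take $\|u\|_{L^\infty}\le C\|y_0\|$, with $C$ independent of $y_0$.*

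*(b) $\Pi$-null controllability, $\Pi$-approximate controllability and the condition $\det\mathcal G\ne0$ are equivalent.*

This contains both results of [1] quoted above. Indeed, for cylinders, $\mathcal G\xi=0$ means $\xi^\top\Pi\Phi_0(T,\cdot)B(\cdot)=0$. By (2) this implies $\xi^\top\Pi\mathcal K_{n-1}(0,T)=0$. For constant matrices the converse holds by Cayley–Hamilton.

To my knowledge, Theorem 1 is new even for $\Pi=I$ and open cylinders. For example, take $n=2$ and $B=(1,0)^\top$. A nonzero solution of $-z'=A^\top z$ with $z_1\equiv0$ exists exactly when $a_{21}=0$ a.e. So the system is null controllable if and only if $a_{21}$ is not a.e. zero, even if $a_{21}$ changes sign in every interval.

For such coefficients, one cannot differentiate the matrices as in the algebraic methods. Nor does one have the short-time Gramian bounds used in the Lebeau–Robbiano iteration. We use the following estimate instead. For $v\in H$, write $v(t)=e^{-tL}v$.

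**Theorem 2.** *For every $p\ge1$ and $\theta\in(0,1)$ there is $C=C(\Omega,p,\theta)$ with the following property. For every $T>0$ and every subspace $U\subset H$ with $\dim U\le p$, there is a measurable set $Z\subset(0,T)$ with $|Z|\le\theta T$ such that*

$$
\Big|\big\{x\in\Omega:\ |v(t,x)|<e^{-C(1+1/T)}\|v(T)\|\big\}\Big|\le\theta
$$

*for all $t\in(0,T)\setminus Z$ and all $v\in U$.*

The essential point is that $Z$ is the same for all $v\in U$, while $C$ depends on $U$ only through $p$.

The last theorem treats general diffusion matrices.

**Theorem 3.** *Let $D,A,B\in C^\infty([0,T])$, and let $\mathcal O_j=(0,T)\times\omega_j$ with $|\omega_j|>0$. Then $\Pi$-approximate controllability is equivalent to*

$$
\text{for every }k\ge1\text{ and }\zeta\in\mathbb R^p\setminus\{0\},\qquad \zeta^\top\Pi\Phi_{\lambda_k}(T,\cdot)B(\cdot)\not\equiv0 . \tag{M}
$$

*Condition (M) is also equivalent to $\Pi$-null controllability in each of these cases:*

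*(i) $D,A,B$ are analytic on $[0,T]$. Here (M) says that $\Pi V(\lambda_k,T)=\mathbb R^p$ for all $k$.*

*(ii) $V(\lambda,t)=\mathbb R^n$ for at least one pair $(\lambda,t)\in\mathbb R\times[0,T]$.*

For constant matrices, case (i) extends [1, Theorem 1.1] to every coercive $D$. The criterion is

$$
\operatorname{rank}\Pi\big(B\,|\,(A-\lambda_kD)B\,|\dots|\,(A-\lambda_kD)^{n-1}B\big)=p\quad\text{for all }k.
$$

Case (ii) answers the question of [4] positively. If $\operatorname{rank}\mathcal K_q(\lambda_k,\bar t)=n$ for all $k$ at one time $\bar t$, then (ii) holds, and (M) follows from (2). Section 7 shows that (M) alone does not imply $\Pi$-null controllability when $D$ is not scalar.

We do not treat space-dependent couplings or variable-coefficient elliptic operators, which are also discussed in [1].

**Borrowed ideas.** Lemma 3 is inspired by Wiman–Valiron theory [9] and by the invariant cones of dynamical systems. Lemma 4 uses Frobenius' factorization of differential operators. The use of weak-type bounds for logarithmic derivatives follows Nazarov [13]. Section 6 uses the Lebeau–Robbiano method [10] in Miller's form [12], with polynomial modal estimates as in [4, 11].

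## 2. Estimates at a fixed time

Let $E_\mu$ be the orthogonal projection onto $\operatorname{span}\{e_k:\lambda_k\le\mu^2\}$. We use three known facts.

**Spectral inequality** ([5, Theorems 3 and 5]). For each $\theta>0$ there is $\kappa=\kappa(\Omega,\theta)\ge1$ such that

$$
\|f\|\le e^{\kappa\mu}\|f\|_{L^1(\omega)}\qquad(\mu\ge1,\ f\in E_\mu H,\ \omega\subset\Omega,\ |\omega|\ge\theta). \tag{3}
$$

In [5], $\omega$ lies in an interior ball and the constant depends on $\omega$ only through its measure. The form (3) follows by covering a large compact subset of $\Omega$ with finitely many such balls.

**Sup bound.** The Gaussian bound on the heat kernel at time $\mu^{-2}$ gives

$$
\|f\|_{L^\infty}\le C_Ne^{\mu}\|f\|\qquad(\mu\ge1,\ f\in E_\mu H). \tag{4}
$$

**Logarithmic derivatives** (see [13]). There is an absolute constant $c_0$ such that every real polynomial $P$ of degree at most $\nu$ satisfies

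$$
|\{t\in\mathbb R:|P'(t)|>s|P(t)|\}|\le c_0\nu/s\qquad(s>0). \tag{5}
$$

This is the weak $(1,1)$ inequality for the Hilbert transform, applied to the sum of the Dirac masses and Poisson kernels attached to the zeros of $P$.

**Lemma 1.** *Let $P$ be a real polynomial of degree at most $\nu$ on $\mathbb R^r$, with $\nu\ge1$. Let $Q$ be a cube of side $h$, and let $l\ge1$ and $\sigma>0$. Outside a subset of $Q$ of measure at most $\sigma|Q|$,*

$$
|\partial^\alpha P|\le\Big(\frac{C_{r,l}\,\nu}{\sigma h}\Big)^{|\alpha|}|P|\qquad(|\alpha|\le l).
$$

*Proof.* By (5) and Fubini, each set $Q\cap\{|\partial_i\partial^\alpha P|>s|\partial^\alpha P|\}$ has measure at most $c_0\nu|Q|/(sh)$. Take $s=C_{r,l}\nu/(\sigma h)$ and remove these sets for all $i$ and all $|\alpha|<l$. ∎

**Lemma 2.** *For $\theta>0$ and $q\ge1$ there is $M=M(\Omega,\theta,q)\ge1$ with the following property. If $\mu\ge1$ and $f\in E_\mu H$, then outside a subset of $\Omega$ of measure at most $\theta$,*

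$$
|f(x)|\ge e^{-M\mu}\|f\|,\qquad |\Delta^if(x)|\le(M\mu)^{2i}|f(x)|\quad(1\le i\le q). \tag{6}
$$

*Proof.* Let $\|f\|=1$. Constants depend only on $\Omega,\theta,q$. By (3), the set $\{|f|<e^{-M_0\mu}\}$ has measure less than $\theta/3$ if $M_0$ is large.

Fix a compact set $\Omega'\subset\Omega$ with $|\Omega\setminus\Omega'|\le\theta/3$. The function $\cosh(s\sqrt L)f$ is harmonic on $\Omega\times(-1,1)$ and has $L^2$ norm at most $2e^\mu$. Hence $|\partial^\alpha f|\le e^\mu C^{|\alpha|+1}|\alpha|!$ near $\Omega'$.

We can therefore cover $\Omega'$ by finitely many small non-overlapping cubes $Q\subset\Omega$, independent of $f$ and $\mu$, with the following property. The Taylor polynomial $P$ of $f$ of degree $\nu$ at the centre of $Q$ satisfies

$$
|\partial^\alpha(f-P)|\le Ce^{\mu-\nu}\quad\text{on }Q\qquad(|\alpha|\le2q).
$$

Choose $\nu\le C'\mu$ so that the right side is at most $e^{-M_0\mu}$.

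By Lemma 1, $|\partial^\alpha P|\le(C''\mu)^{|\alpha|}|P|$ for $|\alpha|\le 2q$, outside a set of total measure at most $\theta/3$. Where also $|f|\ge e^{-M_0\mu}$, we get $|P|\le2|f|$ and $|\partial^\alpha f|\le(2(C''\mu)^{|\alpha|}+1)|f|$. This gives (6). ∎

## 3. Narrow frequency bands

Let $0<\eta\le1/8$ and $\mu_0\ge1$. Put $\mu_j=\mu_0(1+\eta)^j$ for $j\ge-1$, and

$$
P_0=E_{\mu_0},\qquad P_j=E_{\mu_j}-E_{\mu_{j-1}}\quad(j\ge1).
$$

We have

$$
2\eta\mu_{j-1}^2\le\mu_j^2-\mu_{j-1}^2\le2\eta\mu_j^2,\qquad(1+\eta)^4\le2,\qquad\sum_{j\ge1}\frac1{\mu_j}=\frac1{\eta\mu_0}. \tag{7}
$$

The next lemma says that, at most times, a finite-dimensional space of solutions occupies only a bounded number of bands.

**Lemma 3.** *Let $W\subset H$ be a subspace with $\dim W\le p$. There are sets $\mathcal A(t)\subset\{1,2,\dots\}$ for $t>0$, and sets $J_k\subset(0,\infty)$ for $k\ge1$, such that:*

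*(a) $\#\mathcal A(t)\le3p$ and $\#J_k\le2p$.*

*(b) Whether $k\in\mathcal A(t)$ depends only on the component of $(0,\infty)\setminus J_k$ containing $t$.*

*(c) If $k\ge1$, $k\notin\mathcal A(t)$ and $[t-h,t+h]\subset(0,\infty)\setminus J_k$, then*

$$
\|P_kw(t)\|\le4e^{-\eta\mu_k^2h}\|w(t)\|\qquad\text{for all }w\in W.
$$

*Proof.* Write $E_j^-=E_{\mu_j}$ and $E_j^+=1-E_{\mu_j}$. On $W$, consider the quadratic forms

$$
\mathcal Q_{j,t}(w)=\|E_j^+w(t)\|^2-\|E_j^-w(t)\|^2 .
$$

They are nonincreasing in $j$. The eigenfunction expansion shows, term by term, that $e^{2\mu_j^2t}\mathcal Q_{j,t}(w)$ is nonincreasing in $t$. So the positive index of inertia $\iota_j(t)\in\{0,\dots,p\}$ of $\mathcal Q_{j,t}$ is nonincreasing in both $j$ and $t$.

Let $\mathcal A(t)=\{k\ge1:\iota_{k-2}(t)>\iota_{k+1}(t)\}$. Let $J_k$ be the set of discontinuities of $\iota_{k-2}$ and $\iota_{k+1}$. Since $\sum_{k\ge1}(\iota_{k-2}-\iota_{k+1})\le3p$, statements (a) and (b) hold.

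In case (c), we have $\iota_{k-2}(t-h)=\iota_{k+1}(t+h)=:\iota$. Choose a subspace $W^-$ of codimension $\iota$ in $W$ on which $\mathcal Q_{k-2,t-h}\le0$. Choose a subspace $W^+$ of dimension $\iota$ on which $\mathcal Q_{k+1,t+h}$ is positive definite. By monotonicity $\mathcal Q_{k+1,t+h}\le0$ on $W^-$, so $W=W^-\oplus W^+$.

Put $\delta=e^{-\eta\mu_k^2h}$. We may assume $\delta<1/4$, since otherwise (c) is trivial. For $w\in W^-$, (7) gives

$$
\|E^+_{k-1}w(t)\|\le e^{-\mu_{k-1}^2h}\|E^+_{k-2}w(t-h)\|\le e^{-\mu_{k-1}^2h}\|E^-_{k-2}w(t-h)\|\le\delta\|w(t)\|.
$$

For $w\in W^+$, similarly,

$$
\|E^-_kw(t)\|\le e^{\mu_k^2h}\|E^-_{k+1}w(t+h)\|\le e^{\mu_k^2h}\|E^+_{k+1}w(t+h)\|\le\delta\|w(t)\|.
$$

Now decompose any $w\in W$ as $w^-+w^+$, and put $f^\pm=w^\pm(t)$. These bounds give $|\langle f^-,f^+\rangle|\le2\delta\|f^-\|\|f^+\|$. Since $\delta<1/4$, it follows that $\|f^-\|+\|f^+\|\le2\|w(t)\|$. Therefore

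$$
\|P_kw(t)\|\le\delta(\|f^-\|+\|f^+\|)\le2\delta\|w(t)\|.\qquad∎
$$

The next lemma is a pointwise converse to (6) for solutions that occupy a few nearby bands.

**Lemma 4.** *Given $q,\Gamma,M\ge1$ and $\sigma>0$, there is $\eta\in(0,1/8]$, depending only on these numbers and on $\Omega$, such that the following holds for every $\mu_0\ge1$.*

*Let $1\le k'\le k$ with $\mu_k\le\Gamma\mu_{k'}$. Let $Y=\bigoplus_{j=k'}^kY_j$, where each $Y_j$ is a subspace of $P_jH$ and $\dim Y\le q$. Let $I\subset(0,\infty)$ be a closed interval of length $h_k:=1/(\eta\mu_k)$. Then there is a Borel set $\mathcal B\subset I\times\Omega$ with $|\mathcal B|\le\sigma|I|$ such that*

$$
|w(t,x)|\le2^{q+1}\sum_{i=1}^q\mu_{k'}^{-2i}|\Delta^iw(t,x)|+e^{-M\mu_k}\|w(t)\| \tag{8}
$$

*for all $(t,x)\in(I\times\Omega)\setminus\mathcal B$ and all $w\in Y$.*

*Proof.* Write $\mu=\mu_k$ and $t_0=\min I$. Constants $C,C'$ depend only on $\Omega,q,\Gamma,M,\sigma$. In particular, they do not depend on $\eta$.

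*Step 1: truncation.* On $P_jH$, the operator $X_j=\mu_j^2-L$ satisfies $0\le X_j\le2\eta\mu^2$. Thus $\|(t-t_0)X_j\|\le2\mu$ for $t\in I$. For $w\in Y_j$,

$$
w(t)=e^{-\mu_j^2(t-t_0)}\sum_{l\ge0}\frac{(t-t_0)^lX_j^l}{l!}\,w(t_0).
$$

Let $\tilde w(t)$ be the same expression with the sum restricted to $l\le\nu$, where $\nu\ge q$. Extend $w\mapsto\tilde w$ linearly to $Y$.

We have $\sum_{l>\nu-q}(2\mu)^l/l!\le e^{q-\nu+6\mu}$, and $e^{-\mu_j^2(t-t_0)}\|w(t_0)\|\le\|w(t)\|$ for $w\in Y_j$. Leibniz' rule therefore gives

$$
\|\partial_t^i(w-\tilde w)(t)\|\le(2\mu^2)^ie^{q-\nu+6\mu}\|w(t)\|\qquad(0\le i\le q,\ t\in I).
$$

This holds on each $Y_j$, and hence on $Y$ by orthogonality. By (4), we can choose $\nu\le C\mu$ so that

$$
\mu_{k'}^{-2i}|\partial_t^i(w-\tilde w)(t,x)|\le\frac{e^{-M\mu}\|w(t)\|}{1+q2^{q+1}}\qquad(0\le i\le q) \tag{9}
$$

on $I\times\Omega$, for all $w\in Y$.

*Step 2: one differential equation for all of $Y$.* Fix $x\in\Omega$. All the functions $t\mapsto\tilde w(t,x)$ lie in the span of $q$ functions $e^{-\Lambda_lt}F_l(t)$, $1\le l\le q$. Here $\mu_{k'}^2\le\Lambda_l\le\mu^2$, and each $F_l$ is a real polynomial of degree at most $\nu$, possibly zero.

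Let $\rho_1=F_1'/F_1$, or $\rho_1=0$ if $F_1=0$. The operator $\partial_t+\Lambda_1-\rho_1$ annihilates the first function. It replaces each other $F_l$ by the rational function

$$
F_l'+(\Lambda_1-\Lambda_l-\rho_1)F_l.
$$

Repeat this with the new $F_2$, and so on. Each step multiplies the bound on the degrees of numerators and denominators by at most $4$. We obtain an operator

$$
\mathcal D=(\partial_t+\Lambda_q-\rho_q)\cdots(\partial_t+\Lambda_1-\rho_1)
$$

that annihilates $\tilde w(\cdot,x)$ for every $w\in Y$, away from finitely many poles. Each $\rho_l$ is the difference of the logarithmic derivatives of two real polynomials of degree at most $4^q\nu$.

*Step 3: the coefficients of $\mathcal D$.* For a polynomial $P$, the $a$-th derivative of $P'/P$ is a universal linear combination of products $\prod_s(P^{(i_s)}/P)$ with $\sum_s i_s=a+1$. By Lemma 1, outside a subset of $I$ of measure at most $\sigma|I|/|\Omega|$,

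$$
|\rho_l^{(a)}|\le(C\nu/h_k)^{a+1}\le(C'\eta\mu_{k'}^2)^{a+1}\qquad(1\le l\le q,\ 0\le a<q).
$$

In the variable $\tau=\mu_{k'}^2t$, the operator $(\Lambda_1\cdots\Lambda_q)^{-1}\mathcal D$ is the product of the factors $1+\beta_l\partial_\tau-\rho_l/\Lambda_l$. Here $\beta_l=\mu_{k'}^2/\Lambda_l\in(0,1]$, and

$$
|\partial_\tau^a(\rho_l/\Lambda_l)|\le(C'\eta)^{a+1}.
$$

Write this product as $\sum_{i=0}^q a_i\partial_\tau^i$. For $\eta$ small in terms of $C'$ and $q$, each $a_i$ is within $1/2$ of the corresponding coefficient of $\prod_l(1+\beta_l\partial_\tau)$. Then $a_0\ge1/2$ and $|a_i|\le2^q$, so

$$
|\tilde w(t,x)|\le2^{q+1}\sum_{i=1}^q\mu_{k'}^{-2i}|\partial_t^i\tilde w(t,x)|\qquad\text{for all }w\in Y.
$$

Together with (9) and $\partial_t^iw=\Delta^iw$, this gives (8) at these times.

Finally, let $\mathcal B$ be the set of $(t,x)$ at which (8) fails for some $w\in Y$. It is relatively open in $I\times\Omega$, being a union of relatively open sets. For each $x$, its section has measure at most $\sigma|I|/|\Omega|$. Fubini's theorem concludes. ∎

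## 4. Proof of Theorem 2

**Constants.** We choose them in the following order.

1. Put $q=3p^2$, $\theta'=\theta/(6p+2)$ and $\sigma=\theta\theta'/(6p)$.
2. Take $M=M(\Omega,\theta',q)$ from Lemma 2.
3. Take $R\ge2$ with $2^{q+1}\sum_{i=1}^q(M/R)^{2i}\le1/2$. Put $\Gamma=R^{3p}$ and $K=M\Gamma$.
4. Take $\eta$ from Lemma 4 for $q,\Gamma,M,\sigma$. Put $\ell=(K+1)/\eta$.
5. Put $C_1=2+2^{q+1}\sum_{i=1}^q(M\Gamma)^{2i}$ and $c=C_1^{-3p}/(12p+4)$.
6. Take $\mu_0=C_0(1+1/T)$, with $C_0\ge1$ so large that, for every $T>0$,

$$
\frac{(4p+2)\ell}{\eta\mu_0}\le\frac{\theta T}2,\qquad\delta:=\frac4{\eta\mu_0}\le\min\Big(\frac12,\ c\sqrt{\theta'}\Big). \tag{10}
$$

Apart from $\mu_0$ and $\delta$, all these constants depend only on $\Omega,p,\theta$.

The operator $G=\sum_{j\ge0}e^{-K\mu_j}P_j$ commutes with $e^{-tL}$. Apply Lemma 3 to $W=GU$, and put $\mathcal A_0(t)=\{0\}\cup\mathcal A(t)$.

We split a finite set of indices into *clusters* by cutting between consecutive elements $j<j'$ whenever $\mu_{j'}>R\mu_j$. If the set has at most $3p+1$ elements, any two frequencies $\mu_j$ in one cluster have ratio at most $\Gamma$.

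**The exceptional times.** Let $Z_1$ be the set of $t\in(0,T)$ such that

$$
\operatorname{dist}(t,J_j\cup\{0,T\})\le\ell/\mu_j\quad\text{for some }j\ge1.
$$

By (7) and (10), $|Z_1|\le\theta T/2$.

Call a pair $(k,I)$ *admissible* if the following three conditions hold:

- $k\ge1$, and $I=[ih_k,(i+1)h_k]\subset(0,T)$ for some integer $i$;
- the set $\mathcal A_0(t)\cap[0,k]$ is the same for all $t\in I$ and contains $k$;
- the cluster $S$ of this set that contains $k$ does not contain $0$.

For such a pair, apply Lemma 4 with $Y=\bigoplus_{j\in S}P_jU$ and $k'=\min S$. This is allowed because $\dim Y\le3p^2=q$. The times $t\in I$ at which the slice of $\mathcal B$ has measure greater than $\theta'$ form a set of measure at most $\sigma|I|/\theta'$.

Let $Z_2$ be the union of these sets over all admissible pairs. By Lemma 3(a),

$$
|Z_2|\le\frac\sigma{\theta'}\sum_{k\ge1}\big|\{t\in(0,T):k\in\mathcal A(t)\}\big|\le\frac{3pT\sigma}{\theta'}=\frac{\theta T}2.
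$$

Set $Z=Z_1\cup Z_2$. Fix $t\in(0,T)\setminus Z$ and $v\in U\setminus\{0\}$. Put $f=v(t)$ and $X=\|Gf\|>0$.

Let $S_0,\dots,S_r$ be the clusters of $\mathcal A_0(t)$ in increasing order, so that $0\in S_0$ and $r\le3p$. Put

$$
k_a=\max S_a,\qquad k_a'=\min S_a,\qquad f_a=\sum_{j\in S_0\cup\dots\cup S_a}P_jf .
$$

**The other bands are negligible.** For $j\notin\mathcal A_0(t)$, apply Lemma 3(c) to $Gv$ with $h=\ell/\mu_j$. This gives $e^{-K\mu_j}\|P_jf\|\le4e^{-(K+1)\mu_j}X$. Summing, and using $e^{-\mu_j}\le1/\mu_j$,

$$
\|f-f_r\|\le\delta X. \tag{11}
$$

Since $\|G\|\le1$ and $\delta\le1/2$, we have $\|Gf_r\|\ge X/2$. Hence

$$
\max_{j\in\mathcal A_0(t)}e^{-K\mu_j}\|P_jf\|\ge\frac X{6p+2}. \tag{12}
$$

**A cluster cannot cancel the lower ones.** Let $1\le a\le r$, and let $I$ be an interval of the grid $h_{k_a}\mathbb Z$ containing $t$. We have $t\notin Z_1$, and $h_{k_a}\le\ell/\mu_j$ for $1\le j\le k_a$. So $I$ lies in $(0,T)$ and misses all these $J_j$. By Lemma 3(b), the pair $(k_a,I)$ is admissible, with $S=S_a$.

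Since $t\notin Z_2$, inequality (8) holds for $w(t)=f_a-f_{a-1}$ outside a set of points $x$ of measure at most $\theta'$. Also apply Lemma 2 to each $f_a$, $0\le a\le r$, with $\mu=\mu_{k_a}$. All these inequalities hold together outside a set of measure at most $(2r+1)\theta'$.

At such a point $x$, use $\mu_{k_a}\le\Gamma\mu_{k_a'}$, $\mu_{k_{a-1}}<\mu_{k_a'}/R$ and $\|f_a-f_{a-1}\|\le\|f_a\|$. We obtain

$$
\begin{aligned}
|f_{a-1}|&\le|f_a|+2^{q+1}\sum_{i=1}^q\mu_{k_a'}^{-2i}\big(|\Delta^if_a|+|\Delta^if_{a-1}|\big)+e^{-M\mu_{k_a}}\|f_a\|\\
&\le C_1|f_a|+\tfrac12|f_{a-1}|.
\end{aligned}
$$

Thus $|f_{a-1}(x)|\le2C_1|f_a(x)|$. For $0\le a\le r$ and $j\in S_a$, the first inequality in (6) gives

$$
|f_a(x)|\ge e^{-M\mu_{k_a}}\|f_a\|\ge e^{-K\mu_j}\|P_jf\|.
$$

Combining these bounds with (12),

$$
|f_r(x)|\ge\frac{(2C_1)^{-3p}X}{6p+2}=2c_*X,\qquad c_*:=2^{-3p}c .
$$

The constant $c_*$ does not depend on $\mu_0$. So we may require in item 6 that also $\delta\le c_*\sqrt{\theta'}$. Then (11) and Chebyshev's inequality give $|f-f_r|\le c_*X$ outside a set of measure at most $\theta'$. Therefore

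$$
|f(x)|\ge c_*X\quad\text{outside a set of measure at most }(2r+2)\theta'\le\theta. \tag{13}
$$

**Comparison with time $T$.** For $j\ge1$ we have $T-t>\ell/\mu_j$, and hence $(T-t)\mu_{j-1}^2\ge K\mu_j$. Thus $\|P_jv(T)\|\le e^{-K\mu_j}\|P_jf\|$. Also $\|P_0v(T)\|\le\|P_0f\|$. Consequently $\|v(T)\|\le e^{K\mu_0}X$.

Since $\mu_0=C_0(1+1/T)$, the theorem follows from (13). ∎

## 5. Proof of Theorem 1

Put $\mathcal V=\operatorname{Ran}\mathcal G$ and $z_0=\Pi\Phi_0(T,0)y_0$. Since $D=I$, Duhamel's formula reads

$$
\Pi y(T)=e^{-TL}z_0+\mathcal Lu,\qquad\mathcal Lu=\sum_j\int_0^Tg_j(t)\,e^{-(T-t)L}(\mathbf 1_{\mathcal O_j}u_j)(t)\,dt .
$$

If $\xi\in\ker\mathcal G$, then $\xi\cdot g_j=0$ a.e. on $\mathcal T_j$. So $g_j\in\mathcal V$ a.e. on $\mathcal T_j$, and $\mathcal Lu\in L^2(\Omega;\mathcal V)$. Since $e^{-TL}$ is injective, the condition in (a) is necessary. Since $\Pi\Phi_0(T,0)$ is surjective, it also follows that either controllability property in (b) forces $\mathcal V=\mathbb R^p$.

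For sufficiency we may assume $\mathcal V\ne\{0\}$. We claim that

$$
\|e^{-TL}\varphi\|\le C\sum_j\iint_{\mathcal O_j}\big|g_j(t)\cdot e^{-(T-t)L}\varphi\big|\,dx\,dt\qquad\text{for all }\varphi\in L^2(\Omega;\mathcal V). \tag{14}
$$

By compactness, the minimum of $\sum_j\int_{\mathcal T_j}|g_j\cdot\xi|\,dt$ over unit vectors $\xi\in\mathcal V$ is a positive number $2\gamma$. The sets $\mathcal T_j^\theta=\{t:|\mathcal O_j(t)|\ge2\theta\}$ increase to $\mathcal T_j$ as $\theta\downarrow0$. By absolute continuity of the integral, we can fix $\theta\in(0,1)$ such that

$$
\sum_j\int_{\mathcal T_j^\theta\setminus Z'}|g_j(t)\cdot\xi|\,dt\ge\gamma|\xi|\qquad\text{whenever }\xi\in\mathcal V\text{ and }|Z'|\le\theta T. \tag{15}
$$

Given $\varphi$, apply Theorem 2 to the span $U$ of its $p$ components. Put $Z'=T-Z$ and $\psi=e^{-TL}\varphi$.

For $t\in\mathcal T_j^\theta\setminus Z'$, take $v=g_j(t)\cdot\varphi\in U$. The lower bound of Theorem 2 holds on a subset of $\mathcal O_j(t)$ of measure at least $\theta$. So

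$$
\int_{\mathcal O_j(t)}\big|g_j(t)\cdot e^{-(T-t)L}\varphi\big|\,dx\ge\theta e^{-C(1+1/T)}\|g_j(t)\cdot\psi\|.
$$

By Minkowski's integral inequality and (15),

$$
\sum_j\int_{\mathcal T_j^\theta\setminus Z'}\|g_j(t)\cdot\psi\|\,dt\ \ge\ \Big\|\sum_j\int_{\mathcal T_j^\theta\setminus Z'}|g_j(t)\cdot\psi(\cdot)|\,dt\Big\|\ \ge\ \gamma\|\psi\|.
$$

This proves (14), with constant $(\theta\gamma)^{-1}e^{C(1+1/T)}$.

The sum in (14) is $\|\mathcal L^*\varphi\|_{L^1}$. Let $z_0\in L^2(\Omega;\mathcal V)$. By (14), the functional $\mathcal L^*\varphi\mapsto-\langle z_0,e^{-TL}\varphi\rangle$ is well defined on a subspace of $L^1((0,T)\times\Omega)^m$, and has norm at most $C\|z_0\|$.

By Hahn–Banach, it is represented by some $u$ with $\|u\|_{L^\infty}\le C\|z_0\|$. Then $e^{-TL}z_0+\mathcal Lu$ belongs to $L^2(\Omega;\mathcal V)$ and is orthogonal to that space, so it vanishes. This proves (a).

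If $\mathcal V=\mathbb R^p$, then (a) gives $\Pi$-null controllability. Also (14) shows that $\mathcal L^*$ is injective, so $\mathcal L$ has dense range. This proves (b). ∎

## 6. Proof of Theorem 3

For $\zeta=\sum_k\zeta_ke_k\in H^p$, the adjoint state is

$$
\varphi(t)=\sum_kz_k(t)e_k,\qquad z_k(t)=\Phi_{\lambda_k}(T,t)^\top\Pi^\top\zeta_k .
$$

Put $\mathrm{Obs}^2=\sum_j\|b_j\cdot\varphi\|^2_{L^2((0,T)\times\omega_j)}$. We use the usual duality, as in [1, Proposition 2.1]:

- $\Pi$-null controllability is equivalent to $\|\varphi(0)\|\le C\,\mathrm{Obs}$ for all $\zeta$;
- $\Pi$-approximate controllability is equivalent to the implication $\mathrm{Obs}=0\Rightarrow\zeta=0$.

Taking a single mode shows that (M) is necessary for both.

Below, constants do not depend on $\zeta$. They do not depend on $k$ unless indicated. With $d'=\max_t\|D(t)\|$, Gronwall's lemma gives

$$
\|\Phi_{\lambda_k}(t,s)\|\le Ce^{-d\lambda_k(t-s)},\qquad\|\Phi_{\lambda_k}(s,t)\|\le Ce^{d'\lambda_k(t-s)}\qquad(s\le t). \tag{16}
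$$

Let $\pi_k(t)$ be the length of the orthogonal projection of $z_k(t)$ on $V(\lambda_k,t)$. Since $B_i^\lambda$ has degree at most $i$ in $\lambda$, identity (2) gives

$$
|\partial_t^i(B^\top z_k)(t)|=|B_i^{\lambda_k}(t)^\top z_k(t)|\le C_i\lambda_k^i\,\pi_k(t). \tag{17}
$$

Moreover $z_k(s)\cdot\xi=z_k(t)\cdot\Phi_{\lambda_k}(t,s)\xi$. Hence, for $s,t$ in either order,

$$
\Phi_{\lambda_k}(t,s)V(\lambda_k,s)=V(\lambda_k,t)\quad\Longrightarrow\quad\pi_k(s)\le\|\Phi_{\lambda_k}(t,s)\|\,\pi_k(t). \tag{18}
$$

**Lemma 5.** *Let $J\subset(0,T)$ be a nonempty open interval and let $k_*\ge1$. Let $r$ be the maximum of $\dim V$ on $\mathbb R\times J$. There are $a\in J$, a cofinite set of indices $\Sigma\ni k_*$ and a constant $C$ such that*

$$
\sum_{k\in\Sigma}\pi_k(a)^2\le C\,\mathrm{Obs}^2\qquad\text{for all }\zeta,
$$

*and such that $\dim V(\lambda_k,a)=r$ for all large $k$.*

*Proof. Step 1: an interval of constant rank.* Some $r\times r$ minor of some $\mathcal K_q$ is not identically zero on $\mathbb R\times J$. (An empty minor equals $1$.) This minor is a polynomial in $\lambda$ with coefficients smooth in $t$.

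Consider its highest coefficient that is not identically zero on $J$. Choose a nontrivial compact interval $I\subset J$ on which that coefficient does not vanish. The minor is then bounded away from zero for $t\in I$ and $\lambda\ge\bar\lambda$, for some $\bar\lambda$.

Next take an interior point of $I$ at which $\dim V(\lambda_{k_*},\cdot)$ is maximal, and a nonzero minor of that size. Enlarge $q$ if necessary, and shrink $I$ so that this minor does not vanish on $I$.

Put $\Sigma=\{k:\lambda_k\ge\bar\lambda\}\cup\{k_*\}$. For $k\in\Sigma$, the space $V(\lambda_k,t)$ has constant dimension on $I$ and equals $\operatorname{Ran}\mathcal K_q(\lambda_k,t)$. The product of the nonzero singular values of $\mathcal K_q(\lambda_k,t)$ is bounded below, and each of them is at most $C\lambda_k^q$. Therefore

$$
\pi_k(t)\le C\lambda_k^{qn}\sum_{i=0}^q|\partial_t^i(B^\top z_k)(t)|\qquad(k\in\Sigma,\ t\in I). \tag{19}
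$$

Let $F(t)$ consist of the columns of $\mathcal K_q(\lambda_k,t)$ that enter the relevant minor. They form a basis of $V(\lambda_k,t)$. So $(A-\lambda_kD)F-F'=F\Theta$ for a smooth matrix $\Theta(t)$.

Then $\tilde F(t)=\Phi_{\lambda_k}(s,t)F(t)$ solves $\tilde F'=-\tilde F\Theta$, so its range is constant. Thus (18) applies for all $s,t\in I$ and $k\in\Sigma$.

*Step 2: a single mode.* Let $[t-\tau,t]\subset I$ with $\tau\le1$. Taylor's formula and the equivalence of norms on polynomials give, for smooth $f$,

$$
\sum_{i=0}^q|f^{(i)}(t)|\le C\tau^{-q-1/2}\|f\|_{L^2(t-\tau,t)}+C\tau\sup_{[t-\tau,t]}|f^{(q+1)}|.
$$

Take $f=B^\top z_k$. By (16)–(18), the supremum is at most $C\lambda_k^{q+1}\pi_k(t)$. Insert this in (19), with $\tau$ replaced by $\min(\tau,c\lambda_k^{-qn-q-1})$. For small $c$ the last term is absorbed. So for some $N_1$,

$$
\pi_k(t)\le C(\lambda_k/\tau)^{N_1}\|B^\top z_k\|_{L^2(t-\tau,t)}\qquad(k\in\Sigma). \tag{20}
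$$

*Step 3: telescoping.* Put $\mathcal N(t)^2=\sum_{k\in\Sigma}\pi_k(t)^2$. Let $[t-2\tau,t]\subset I$ and $\mu^2\ge\max(1,\bar\lambda)$. Every $k$ with $\lambda_k>\mu^2$ belongs to $\Sigma$, and satisfies

$$
\pi_k(s)+|B^\top z_k(s)|\le Ce^{-d\mu^2\tau}\pi_k(t)\qquad(t-2\tau\le s\le t-\tau).
$$

For the other $k\in\Sigma$, use (20) at time $t-\tau$. By orthogonality, adding the modes outside $\Sigma$ only increases the $L^2(\Omega)$ norm. So

$$
\mathcal N(t-2\tau)\le C(\mu^2/\tau)^{N_1}\|E_\mu B^\top\varphi\|_{L^2((t-2\tau,t-\tau)\times\Omega)}+Ce^{-d\mu^2\tau}\mathcal N(t).
$$

Apply (3) to each $E_\mu(b_j\cdot\varphi)$ on $\omega_j$, and use the high-mode bound again. This gives

$$
\mathcal N(t-2\tau)\le C(\mu^2/\tau)^{N_1}e^{\kappa\mu}\big(\mathrm{Obs}+e^{-d\mu^2\tau}\mathcal N(t)\big).
$$

Take $\mu=\beta/\tau$ with $\beta=6\kappa/d$, and put $\alpha=2\kappa\beta$. Then $d\mu^2\tau=3\alpha/\tau$. The prefactor is at most $e^{\alpha/\tau}$ for $\tau\le\tau_0$, if $\tau_0$ is small. Hence

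$$
e^{-2\alpha/\tau}\mathcal N(t-2\tau)\le e^{-\alpha/\tau}\,\mathrm{Obs}+e^{-4\alpha/\tau}\mathcal N(t).
$$

Assume also $4\tau_0\le|I|$. Put $t_0=a=\min I$, $\tau_l=2^{-l}\tau_0$ and $t_{l+1}=t_l+2\tau_l$. Sum the last inequality over $(t,\tau)=(t_{l+1},\tau_l)$, $l\ge0$. The sum telescopes and $\mathcal N$ is bounded, so $\mathcal N(a)\le C\,\mathrm{Obs}$. ∎

Assume (M) from now on.

**Each mode is observable.** Fix $k$. By Lemma 5 and (17), there is a dense set of times $a$ at which $|B(a)^\top z_k(a)|\le C_{k,a}\mathrm{Obs}$. By (M) and continuity, the corresponding linear maps $\zeta_k\mapsto B(a)^\top z_k(a)$ have trivial common kernel. Finitely many of them already do. Hence

$$
|\zeta_k|\le C_k\,\mathrm{Obs}. \tag{21}
$$

This proves $\Pi$-approximate controllability.

By (21) and Lemma 5, $\Pi$-null controllability follows once we show, for a suitable $J$, that

$$
|z_k(0)|\le C\pi_k(a)\qquad\text{for all large }k. \tag{22}
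$$

**Case (ii).** Take $J=(0,T)$. Full rank is an open condition, so $r=n$. Thus $\pi_k(a)=|z_k(a)|$ for large $k$, and (22) follows from (16).

**Case (i).** By (2) and analyticity, $V(\lambda,t)$ is the span of the columns of $\Phi_\lambda(t,s)B(s)$ over all $s\in[0,T]$. So (18) applies for all $s,t\in[0,T]$, and (M) means that $\Pi V(\lambda_k,T)=\mathbb R^p$ for all $k$.

In particular, some $p\times p$ minor of some $\Pi\mathcal K_q(\lambda,T)$ is a nonzero polynomial in $\lambda$. Cramer's rule and (17) give $|\zeta_k|\le C\lambda_k^{N_2}\pi_k(T)$ for some $N_2$ and all large $k$.

Take $J=(T-\varepsilon,T)$ with $d'\varepsilon<dT$. By (16) and (18), for large $k$,

$$
|z_k(0)|\le Ce^{-d\lambda_kT}|\zeta_k|\le C\lambda_k^{N_2}e^{-(dT-d'\varepsilon)\lambda_k}\pi_k(a)\le C\pi_k(a).
$$

This is (22). ∎

## 7. A counterexample for non-scalar diffusion

For $D=I$ we have $\Phi_\lambda(t,s)=e^{-\lambda(t-s)}\Phi_0(t,s)$. So, on cylinders, Theorem 1 says that (M) implies $\Pi$-null controllability with no regularity assumption. This fails for non-scalar $D$, even with smooth coefficients.

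Take $b\in C_c^\infty(0,T/2)$ with $b\not\equiv0$, let $\Pi y=y_1$, and let the control act on all of $\Omega$:

$$
\partial_ty_1=\Delta y_1+y_2+b(t)u,\qquad\partial_ty_2=\tfrac14\Delta y_2 .
$$

Condition (M) holds, since $\Pi\Phi_\lambda(T,t)B(t)=e^{-\lambda(T-t)}b(t)$. Let $y_1(0)=0$ and $y_2(0)=\sum_ke^{-\lambda_kT/8}e_k$. For every $u\in L^2$,

$$
\langle y_1(T),e_k\rangle=\frac{4e^{-\lambda_kT/8}}{3\lambda_k}\big(e^{-\lambda_kT/4}-e^{-\lambda_kT}\big)+O\big(e^{-\lambda_kT/2}\|u\|_{L^2}\big).
$$

The first term has size $\lambda_k^{-1}e^{-3\lambda_kT/8}$ and dominates for large $k$. So $y_1(T)\ne0$ for every control. The system is $\Pi$-approximately controllable but not $\Pi$-null controllable.
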